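\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\qfor{\quad\text{for }}
\newcommand\R{\mathbb{R}}

\begin{document}

\title[A short construction of hollow quasi-Fatou components]{A short construction of hollow quasi-Fatou components in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicks and Sixsmith proved that, in every dimension $d\geq 2$, a quasiregular map of transcendental type can have a hollow quasi-Fatou component. Their proof rests on an interpolation theorem of Drasin and Sastry. We give a short proof in which that theorem is replaced by two cut-offs, applied to a quasiregular analogue of $z^3$. We also show that the hollow components we construct are bounded, and are separated by round spheres in the Julia set.
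\end{abstract}
\maketitle

\section{Introduction}
In 1963 Baker \cite{Baker63} discovered that the Fatou set of a transcendental entire function can have a multiply connected component. His function is close to a monomial on each of a sequence of large annuli, and it maps each annulus into the next. The purpose of this paper is to give a simple way of producing the same behaviour in all dimensions.

Let $d \geq 2$, and let $f : \R^d \to \R^d$ be quasiregular; this term is defined in Section~\ref{Sdefs}. We assume that $f$ is of \emph{transcendental type}, which means that $f(x)$ has no limit, finite or infinite, as $x\to\infty$. As in \cite{Berg13, BN14}, a point belongs to the \emph{Julia set} $J(f)$ when each of its neighbourhoods $V$ satisfies
\begin{equation}
\label{Juliadef}
\operatorname{cap}\Big(\R^d\setminus \bigcup_{k\geq 1} f^k(V)\Big) = 0.
\end{equation}
Here cap denotes conformal capacity. The \emph{quasi-Fatou set} is $QF(f) = \R^d\setminus J(f)$. This set is open and completely invariant, and its components are the \emph{quasi-Fatou components} of $f$. A domain $U$ is \emph{hollow} when some component of $\R^d\setminus U$ is bounded.

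Our main aim is a new proof of the following theorem of Nicks and Sixsmith \cite[Theorem 1.1]{NS17}.
\begin{theorem}
\label{Texists}
Let $d \geq 2$. Then some quasiregular map $f : \R^d \to \R^d$ of transcendental type has a hollow quasi-Fatou component.
\end{theorem}

\begin{remark}\normalfont
The obstacle to copying Baker's example in space is that quasiregular maps cannot be multiplied. One has to pass from one power map to another of higher degree infinitely often, while keeping the dilatation bounded. We know of two earlier ways to do this. The proof in \cite{NS17} uses the construction of Drasin and Sastry \cite{DS03}, which raises the degree in one coordinate direction at a time, and it needs estimates taken from inside that construction. Burkart, Fletcher and Nicks \cite{BFN} later gave a more direct interpolation when $d=3$. They build a piecewise linear map which jumps across a grid of flaps, and then close the gaps with a further quasiconformal map. They leave higher dimensions open.
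\end{remark}

The idea of our proof is that \emph{the degree needs to be raised only once}. Let $p$ be Mayer's quasiregular analogue of $z^3$ \cite{Mayer97}, whose iterates $p^n$ have bounded dilatation. Suppose that $P$ is a single quasiregular map which is a multiple of the identity near the origin and equals $p$ near infinity. Then $P\circ p^n$ is a multiple of $p^n$ near the origin, it equals $p^{n+1}$ near infinity, and its dilatation is bounded independently of $n$. Moreover, no new branching is needed to obtain $P$. The map $p$ is already almost a similarity near one of its repelling fixed points, so we just straighten it there and move that point to the origin. The map in Theorem~\ref{Texists} is then given, on the $n$th of a sequence of overlapping rings, by the formula
$$
f(x) = r_{n+1}P(p^n(x/r_n)).
$$

It was not decided in \cite{NS17} whether the hollow component found there is bounded. For our map this question is settled by a short additional argument, which is not needed for Theorem~\ref{Texists}.
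\begin{theorem}
\label{Tbounded}
Let $d\geq 2$. The map $f$ in Theorem~\ref{Texists} can be chosen so that, for some sequence $(r_n)_{n\geq 0}$ increasing to infinity and for all $n \geq 0$:
\begin{enumerate}[(a)]
\item the sphere $S_n = \{x : |x| = r_n\}$ is a component of $J(f)$;\label{parta}
\item between $S_n$ and $S_{n+1}$ there is a bounded hollow quasi-Fatou component $U_n$, and $f(U_n)\subset U_{n+1}$.\label{partb}
\end{enumerate}
\end{theorem}

\begin{remark}\normalfont
For $d=3$ such a map was first given in \cite[Theorem 1]{BFN}, and in the plane bounded multiply connected Fatou components go back to \cite{Baker76}. We know of no earlier example with $d\geq 4$.
\end{remark}

\begin{remark}\normalfont
Several of our ingredients are borrowed. Mapping each ring into the next is Baker's device, and is used in both \cite{NS17} and \cite{BFN}. Power maps with exponents $3^n$, and round spheres mapped onto one another, appear in \cite{BFN}. Altering a map to make it conformal on a ball is familiar from the conformal traps of Iwaniec and Martin \cite{IM96}. The closest precedent for our map $P$ is due to Nicks \cite{Nicks26}, who uses Sullivan's annulus theorem to turn a power map into a similarity on certain balls, in order to obtain Cantor Julia sets. Finally, bounding the dilatation of a long composition by allowing only one modified factor is a standard principle of surgery; for a recent use with power maps, see \cite{FM26}. Our contribution is the use of $P\circ p^n$ as the interpolating map.
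\end{remark}

Section~\ref{Sdefs} collects the textbook facts that we use, and includes a construction of $p$. Theorem~\ref{Texists} is proved in Section~\ref{Sexists}, and Theorem~\ref{Tbounded} in Section~\ref{Sbounded}. The general results of \cite{NS17} on the structure of hollow components are neither used nor reproved here.

\section{Quasiregular maps, the Zorich map and the power map}
\label{Sdefs}
Our reference for quasiregular maps is \cite{Rickman}. We write $B(x,r)$ for the open ball with centre $x$ and radius $r$, and $I$ for the identity matrix. Matrices carry the operator norm.

A continuous map $f$ from a domain in $\R^d$ into $\R^d$ is \emph{quasiregular} if it lies in the Sobolev space $W^1_{d,loc}$ and there is $K\geq 1$ such that
$$
|Df(x)|^d \leq K \det Df(x) \quad\text{and}\quad \det Df(x) \leq K \min_{|v|=1}|Df(x)v|^d \quad a.e.
$$
The least such $K$ is the \emph{dilatation} $K(f)$. For a given $K$ this is a local condition, and it is unaffected by rescaling the domain or the range. Compositions of quasiregular maps are quasiregular, with
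\begin{equation}
\label{Keq}
K(f\circ g)\leq K(f)K(g).
\end{equation}
The inverse of a quasiregular homeomorphism is quasiregular, with the same dilatation. Every non-constant quasiregular map is open.

A locally Lipschitz map $f$ is quasiregular if, for some constant $c>0$,
\begin{equation}
\label{test}
|Df - cI| \leq c/2 \quad a.e.
\end{equation}
Indeed, the singular values of $Df$ then lie in $[c/2,3c/2]$, and $\det Df>0$ because the segment from $cI$ to $Df$ consists of invertible matrices.

All we need to know about capacity is that it is zero for the empty set, and positive for a closed set which contains a ball.

Next we recall the Zorich map; see \cite[I.3.3]{Rickman} or \cite[Section 6.5.4]{IM01}. Let $Q=[-1,1]^{d-1}$, and for $y\in Q$ let $h(y)$ be the unit vector in the direction of
$$
\big(y,\ \min\{1,\, 2-2\max\nolimits_i|y_i|\}\big)\in\R^d.
$$
These points form the upper half of the boundary of a convex polytope centred at the origin, so $h$ is a bi-Lipschitz map of $Q$ onto the closed upper unit hemisphere. Therefore
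$$
Z(y,t)=e^t h(y)
$$
is a locally bi-Lipschitz homeomorphism of the beam $Q\times\R$ onto $\{x : x_d\geq 0\}\setminus\{0\}$, and its distortion does not depend on $t$. Near the origin we have $Z(y,t)=e^t(y,1)/\sqrt{1+|y|^2}$. Hence $Z$ is smooth there, with $DZ(0)=I$, and $Z(0)$ is the point
$$
a=(0,\ldots,0,1).
$$

By a \emph{wall} we mean a hyperplane $\{y_i=m\}$ with $m$ an odd integer. Let $\sigma$ be the reflection in $\{x_d=0\}$, and extend $Z$ by requiring that $Z\circ\rho=\sigma\circ Z$ for each reflection $\rho$ in a wall. The result is a quasiregular map of $\R^d$ onto $\R^d\setminus\{0\}$. It has period $4$ in each $y_i$, and it satisfies $Z(y,t)=e^tZ(y,0)$ and $|Z(y,t)|=e^t$.

The following power map is due to Mayer \cite{Mayer97}. We include the standard proof.
\begin{lemma}
\label{Lpower}
There is a surjective map $p:\R^d\to\R^d$ such that, for $n\geq 0$, the iterate $p^n$ is quasiregular with $K(p^n)\leq K(Z)^2$, and
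\begin{gather}
p^n(Z(u))=Z(3^nu), \qfor u\in\R^d, \label{schroder}\\
|p^n(x)|=|x|^{3^n} \quad\text{and}\quad p^n(sx)=s^{3^n}p^n(x), \qfor x\in\R^d,\ s>0. \label{homog}
\end{gather}
Also, $p$ is smooth near $a$, with $p(a)=a$ and $Dp(a)=3I$, and there is a point $b$ with $|b-a|>1$ and $p(b)=a$.
\end{lemma}
\begin{proof}
Define $p$ on $\{x_d\geq 0\}$ by $p(0)=0$ and $p(Z(u))=Z(3u)$, for $u\in Q\times\R$. Multiplication by $3$ takes walls to walls. Hence $p$ maps $\{x_d=0\}$ into itself, and we can extend it to $\R^d$ by the rule $p\circ\sigma=\sigma\circ p$. For the same reason, reflecting $u$ in a wall changes both $p(Z(u))$ and $Z(3u)$ by $\sigma$. Thus these two maps agree everywhere. This gives (\ref{schroder}), from which (\ref{homog}) and surjectivity follow.

On each of the two half-spaces, away from the origin, we have $p^n(x)=Z(3^nZ^{-1}(x))$, where $Z^{-1}$ takes values in a single beam. So $p^n$ is locally Lipschitz on $\R^d\setminus\{0\}$, and by (\ref{homog}) also at the origin, and $K(p^n)\leq K(Z)^2$. The same formula gives the stated behaviour at $a$. Lastly, $b=Z(4/3,0,\ldots,0)$ has negative last coordinate, and $p(b)=Z(4,0,\ldots,0)=a$.
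\end{proof}

\section{Proof of Theorem~\ref{Texists}}
\label{Sexists}
We begin with the only modification of a map that the proof requires.
\begin{lemma}
\label{LP}
There exist $\lambda,\delta\in(0,1/2)$ and a quasiregular map $P:\R^d\to\R^d$ such that
\begin{equation}
\label{Peq}
P(x)=
\begin{cases}
\lambda x, & \text{for } |x|\leq\delta,\\
p(x), & \text{for } |x|\geq 1/2,
\end{cases}
\end{equation}
and such that $P(w)=0$ for some $w$ with $0<|w|<1/2$.
\end{lemma}
\begin{proof}
Let $\eta:[0,\infty)\to[0,1]$ be equal to $1$ on $[0,1]$, linear on $[1,2]$, and equal to $0$ on $[2,\infty)$.

First we straighten $p$ near $a$. Put $E(x)=p(x)-a-3(x-a)$, so that $E(a)=0$ and $DE(a)=0$. Choose $\epsilon\in(0,1/2)$ such that $|DE|\leq 1/2$, and hence $|E|\leq\epsilon$, on $B(a,2\epsilon)$. The map
$$
g(x)=p(x)-\eta(|x-a|/\epsilon)\,E(x)
$$
is locally Lipschitz and equals $p$ outside $B(a,2\epsilon)$. Almost everywhere in this ball we have
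$$
|Dg-3I|\leq |DE|+|E|/\epsilon\leq 3/2.
$$
So $g$ is quasiregular, by (\ref{test}). Note that $g(b)=a$, and that $g(a+x)=a+3x$ for $|x|\leq\epsilon$.

Second, we move the fixed point to the origin. The map
$$
\tau(x)=x+\eta(|x|/2)\,a
$$
differs from the identity by a map with Lipschitz constant $1/2$. So it is a homeomorphism of $\R^d$, by the contraction principle, and it is quasiregular, by (\ref{test}). We have $\tau(x)=x+a$ for $|x|\leq 2$, and $\tau(x)=x$ for $|x|\geq 4$. Hence the quasiregular map $G=\tau^{-1}\circ g\circ\tau$ satisfies $G(x)=3x$ for $|x|\leq\epsilon$, and $G(x)=p(x)$ for $|x|\geq 4$. It vanishes at $\tau^{-1}(b)$, which is not the origin.

Now put $P(x)=8^{-3}G(8x)$. By (\ref{homog}), this map satisfies (\ref{Peq}) with $\lambda=3/64$ and $\delta=\epsilon/8$. It vanishes at $w=\tau^{-1}(b)/8\neq 0$, and (\ref{Peq}) forces $|w|<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Texists}]
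We glue together rescaled copies of the maps $P\circ p^n$. Set
\begin{equation}
\label{rndef}
r_0=1,\quad r_1=\frac{2}{\lambda\delta},\quad\text{and}\quad
\frac{r_{n+2}}{r_{n+1}}=\frac1\lambda\left(\frac{r_{n+1}}{r_n}\right)^{3^{n+1}}, \qfor n\geq 0.
\end{equation}
These ratios increase, so $\lambda\delta r_{n+1}\geq 2r_n$. For $n\geq 0$, define
$$
f_n(x)=r_{n+1}P(p^n(x/r_n)) \quad\text{and}\quad A_n=\{x : r_n<|x|<\delta r_{n+1}\}.
$$
If $x\in\overline{A_n}$, then $|p^n(x/r_n)|\geq 1$ and $|p^{n+1}(x/r_{n+1})|\leq\delta$. Hence, by (\ref{Peq}), (\ref{homog}) and (\ref{rndef}),
\begin{equation}
\label{match}
f_n(x)=r_{n+1}\,p^{n+1}(x/r_n)=\lambda r_{n+2}\,p^{n+1}(x/r_{n+1})=f_{n+1}(x), \qfor x\in\overline{A_n}.
\end{equation}

The open sets
$$
W_0=B(0,\delta r_1) \quad\text{and}\quad W_n=\{x : r_{n-1}<|x|<\delta r_{n+1}\}, \qfor n\geq 1,
$$
cover $\R^d$. Only consecutive ones meet, and $W_n\cap W_{n+1}=A_n$. So, by (\ref{match}), we can define $f:\R^d\to\R^d$ by setting $f=f_n$ on $W_n$. By (\ref{Keq}) and Lemma~\ref{Lpower} we have $K(f_n)\leq K(P)K(Z)^2$ for every $n$, and therefore $f$ is quasiregular. In particular,
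\begin{equation}
\label{fnear}
f(r_nz)=r_{n+1}P(p^n(z)), \qfor 1/2\leq|z|\leq 1,\ n\geq 0.
\end{equation}

For $x\in A_n$, the second expression in (\ref{match}) shows that $|f(x)|>r_{n+1}$, and the third shows that $|f(x)|<\delta r_{n+2}$. In other words,
\begin{equation}
\label{rings}
f(A_n)\subset A_{n+1}, \qfor n\geq 0.
\end{equation}
Thus all forward images of $A_n$ miss $B(0,1)$, and $A_n\subset QF(f)$ by (\ref{Juliadef}).

To see that $f$ is of transcendental type, choose $z_n$ with $p^n(z_n)=w$. Then $|z_n|=|w|^{3^{-n}}$ increases to $1$. So $r_nz_n\to\infty$, and $f(r_nz_n)=0$ for large $n$, by (\ref{fnear}). Together with (\ref{rings}), this shows that $f$ has no limit at infinity.

Next we check that $0\in J(f)$. Let $V$ be a neighbourhood of the origin. Since $f(x)=2x/\delta$ for $|x|\leq\delta$, some image $f^k(V)$ contains $B(0,r_0)$. As $f$ is an open map, $f(B(0,r_n))$ is an open set containing the origin, and its boundary lies in $f(\partial B(0,r_n))$. By (\ref{match}) the latter set is $\partial B(0,r_{n+1})$, and so $f(B(0,r_n))\supset B(0,r_{n+1})$. Hence the forward images of $V$ cover $\R^d$, as required.

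Finally, let $U_n$ be the quasi-Fatou component which contains $A_n$. The origin is not in $U_n$. The component of $\R^d\setminus U_n$ containing the origin does not meet $A_n$, and so it is bounded. Therefore $U_n$ is hollow.
\end{proof}

\begin{remark}\normalfont
The map $P\circ p^n$ equals $\lambda p^n$ for $|x|\leq\delta^{3^{-n}}$, and equals $p^{n+1}$ for $|x|\geq 1$. So the exponent is tripled within a round ring whose logarithmic width is inversely proportional to the exponent, with bounded dilatation. For exponents which are powers of $3$, and with different constants, this is a version of \cite[Theorem 2]{BFN} in every dimension.
\end{remark}

\section{Proof of Theorem~\ref{Tbounded}}
\label{Sbounded}
We keep the notation of Section~\ref{Sexists}, fix $n\geq 0$, and follow orbits which start just inside $S_n$. Put $N_0=0$ and $N_k=(n+1)+\dots+(n+k)$, for $k\geq 1$.

Let $0<s<1$, and let $k\geq 1$ be so large that $s^{3^{-(n+k-1)}}\geq 1/2$. We claim that
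\begin{equation}
\label{orbit}
f^k(r_nz)=r_{n+k}P(p^{N_k-1}(z)) \quad\text{whenever}\quad |p^{N_k-1}(z)|=s.
\end{equation}
Indeed, $N_k-1-N_{k-1}=n+k-1$, so (\ref{homog}) and the choice of $k$ give
$$
1/2\leq|p^i(z)|<1, \qfor 0\leq i\leq N_{k-1}.
$$
We may therefore use (\ref{fnear}) to obtain
$$
f\big(r_{n+j}\,p^{N_j}(z)\big)=r_{n+j+1}P\big(p^{N_{j+1}-1}(z)\big), \qfor 0\leq j\leq k-1.
$$
When $j\leq k-2$, the right-hand side equals $r_{n+j+1}\,p^{N_{j+1}}(z)$, by (\ref{Peq}). Combining these $k$ equations proves (\ref{orbit}).

We first apply (\ref{orbit}) with $s=|w|$. Write $w=Z(y',t')$, and let $\xi=Z(y,0)$ be any point of the unit sphere. By (\ref{schroder}) and the periodicity of $Z$, the map $p^N$ sends each of the points
$$
Z\big(3^{-N}(y'+4m),\,3^{-N}t'\big), \qfor m\in\mathbb{Z}^{d-1},
$$
to $w$. For a suitable choice of $m=m(N)$, these points tend to $\xi$ as $N\to\infty$. Taking $N=N_k-1$, we see from (\ref{orbit}) that every open neighbourhood $V$ of $r_n\xi$ contains a zero of some $f^k$. Then $f^k(V)$ is a neighbourhood of the origin, and so its forward images cover $\R^d$. Hence $S_n\subset J(f)$.

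Since this holds for every $n$, the hollow component $U_n$ lies between $S_n$ and $S_{n+1}$, and is bounded. The set $f(U_n)$ is a connected subset of $QF(f)$ which meets $A_{n+1}$, by (\ref{rings}), so it lies in $U_{n+1}$. This proves part~(\ref{partb}).

Now we apply (\ref{orbit}) with $s=\delta$. For large $k$, it shows that $|f^k|=\lambda\delta r_{n+k}$ on the sphere
$$
\big\{x : |x|=r_n\delta^{3^{1-N_k}}\big\}.
$$
Since $r_{n+k-1}<\lambda\delta r_{n+k}<\delta r_{n+k}$, the map $f^k$ sends this sphere into $A_{n+k-1}$, and so the sphere lies in $QF(f)$. As $k\to\infty$ these spheres approach $S_n$ from the inside. On the outside, $S_n$ is bordered by $A_n\subset QF(f)$. Hence no connected subset of $J(f)$ properly contains $S_n$, and this proves part~(\ref{parta}). \qed

\begin{thebibliography}{99}

\bibitem{Baker63}
\textsc{Baker, I.~N.}
Multiply connected domains of normality in iteration theory.
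\emph{Math. Z. 81} (1963), 206--214.

\bibitem{Baker76}
\textsc{Baker, I.~N.}
An entire function which has wandering domains.
\emph{J. Austral. Math. Soc. Ser. A 22} (1976), 173--176.

\bibitem{Berg13}
\textsc{Bergweiler, W.}
Fatou--Julia theory for non-uniformly quasiregular maps.
\emph{Ergodic Theory Dynam. Systems 33} (2013), 1--23.

\bibitem{BN14}
\textsc{Bergweiler, W., and Nicks, D.~A.}
Foundations for an iteration theory of entire quasiregular maps.
\emph{Israel J. Math. 201} (2014), 147--184.

\bibitem{BFN}
\textsc{Burkart, J., Fletcher, A.~N., and Nicks, D.~A.}
Interpolating quasiregular power mappings.
arXiv:2411.10190 (2024).

\bibitem{DS03}
\textsc{Drasin, D., and Sastry, S.}
Periodic quasiregular mappings of finite order.
\emph{Rev. Mat. Iberoamericana 19} (2003), 755--766.

\bibitem{FM26}
\textsc{Fletcher, A.~N., and Martin, G.~J.}
Cantor's onion: a uniformly quasiregular map whose Julia set is a Cantor set of spheres.
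arXiv:2611.08773 (2026).

\bibitem{IM96}
\textsc{Iwaniec, T., and Martin, G.}
Quasiregular semigroups.
\emph{Ann. Acad. Sci. Fenn. Math. 21} (1996), 241--254.

\bibitem{IM01}
\textsc{Iwaniec, T., and Martin, G.}
\emph{Geometric function theory and non-linear analysis}.
Oxford University Press, 2001.

\bibitem{Mayer97}
\textsc{Mayer, V.}
Uniformly quasiregular mappings of Latt\`es type.
\emph{Conform. Geom. Dyn. 1} (1997), 104--111.

\bibitem{Nicks26}
\textsc{Nicks, D.~A.}
Uniformly quasiregular maps of $\R^n$ with Cantor Julia sets.
arXiv:2607.22223 (2026).

\bibitem{NS17}
\textsc{Nicks, D.~A., and Sixsmith, D.~J.}
Hollow quasi-Fatou components of quasiregular maps.
\emph{Math. Proc. Cambridge Philos. Soc. 162} (2017), 561--574.

\bibitem{Rickman}
\textsc{Rickman, S.}
\emph{Quasiregular mappings}.
Springer-Verlag, Berlin, 1993.

\end{thebibliography}
\end{document}
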